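\documentclass[12pt]{amsart}

\usepackage[a4paper,centering,margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{observation}[subsection]{Observation}

\newcommand{\ccc}{\mathrm{cc}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\cbc}{\mathrm{cbc}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mm}{\mathrm{M}}
\newcommand{\Ss}{\mathrm{S}}
\newcommand{\sq}{\mathbin{\square}}

\title{How many cycles determine an oriented hypercube? A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knauer, Montejano and Ram\'irez Alfons\'in showed that the number of circuits needed to determine an orientation of a connected regular matroid is the size of a smallest connected circuit covering, and that for the hypercube $Q_n$ it equals $\lceil\frac{n+1}{2}\rceil$. Their proof of this value uses the Hamiltonian decomposition of even hypercubes, Fink's theorem on perfect matchings and a case analysis modulo $4$. We replace all three by one short induction. The same two building blocks give the comparison with ordinary cycle covers, so that their theorem on cycle covers of $Q_n$ is proved in full from scratch. We end with brief proofs of their three other exact values for graphs.
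\end{abstract}

\maketitle

\section{Introduction}

Our terminology for matroids and oriented matroids is that of~\cite{Ox} and~\cite{BLSWZ}. Hamidoune and Las Vergnas~\cite{HL} proved that a connected oriented matroid can be recovered from its signed circuits through one element. Knauer, Montejano and Ram\'irez Alfons\'in~\cite{KMR} then took up the quantitative problem:

\begin{quote}
{\em If the underlying matroid is known, how few signed circuits suffice?}
\end{quote}

\subsection{Scope}
Let $\Mm$ be a connected orientable matroid with at least two elements. A set of signed circuits of an orientation $\M$ of $\Mm$ \emph{determines} $\M$ if no other orientation of $\Mm$ contains it. As in~\cite{KMR}, write {\boldmath$\widetilde s(\Mm)$} for the least $k$ such that each orientation is determined by $k$ of its signed circuits. Write {\boldmath$s(\Mm)$} for the least such $k$ when the $k$ underlying circuits must be the same for all orientations.

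A \emph{covering} of $\Mm$ is a set of circuits whose union is the ground set. It is \emph{connected} if its intersection graph is connected. The least sizes of a covering and of a connected covering are {\boldmath$\cc(\Mm)$} and {\boldmath$\ccc(\Mm)$}. For the graphic matroid $\Mm(G)$ we abbreviate them to $\cc(G)$ and $\ccc(G)$. Accordingly, two cycles are said to \emph{meet} if they share an edge.

One line of results in~\cite{KMR} starts from the equalities $\widetilde s=s=\ccc$ for matroids with a single reorientation class and leads to the following exact answer for the $n$-dimensional hypercube.

\begin{theorem}[{\cite[Theorems 3.6 and 6.1]{KMR}}]\label{thm:main}
For every $n\ge3$,
$$\widetilde s(\Mm(Q_n))=s(\Mm(Q_n))=\ccc(Q_n)=\left\lceil\frac{n+1}{2}\right\rceil
\qquad\text{and}\qquad \cc(Q_n)=\left\lceil\frac n2\right\rceil .$$
Thus $\ccc(Q_n)=\cc(Q_n)+1$ for even $n$, and $\ccc(Q_n)=\cc(Q_n)$ for odd $n$.
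\end{theorem}

No single result of~\cite{KMR} is designated as the main one. We take it to be Theorem~\ref{thm:main}, which has the most involved proof there. The bounds of~\cite{KMR} in terms of bases and its results on uniform matroids are not treated here.

\subsection{Earlier work and connections}
The proof in~\cite{KMR} starts from a partition of the edges of an even hypercube into Hamiltonian cycles~\cite{AS,ABS}. For even $n$, one more cycle is supplied by Fink's theorem~\cite{Fi}. For odd $n$, two such partitions are spliced together. The remaining edges are then collected by lifting a Hamiltonian cycle of $Q_{n-2}$ with two types of vertices, and a further local correction is needed when $n\equiv3\pmod 4$. We know of no other proof. Ours is related to the literature as follows.

\medskip
$\bullet$ We pass from $Q_n$ to $Q_{n+2}=Q_n\sq C_4$ by splitting one torus into two cycles and joining the four copies of every other cycle. This scheme has been used for Hamiltonian decompositions, see~\cite{OS,BS}. There the difficulty is to keep the cycles edge-disjoint. Our observation is that for connected coverings the difficulty disappears. Each cycle can be cut open at an edge that it shares with an earlier one, so nothing becomes uncovered, and the edges that join its copies provide the new intersections. This gives $\ccc(Q_n)$ for both parities at once, without any decomposition of $Q_n$.

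\medskip
$\bullet$ The splitting of the torus (Lemma~\ref{lem:torus}) is the classical staircase pattern, going back to Ringel~\cite{Ri} for two cycles of equal length, see also~\cite{MR,BMST}. Kotzig~\cite{Ko} treated arbitrary lengths.

\medskip
$\bullet$ The clause $\cc(Q_n)=n/2$ for even $n$ is equivalent to the Hamiltonian decomposition theorem, so we prove it rather than quote it. We follow the known route~\cite{ABS} through a theorem of Aubert and Schneider~\cite{AS}. Only a special case is needed (Lemma~\ref{lem:three}), and it follows from our building blocks by one exchange along a square. Such exchanges are a standard device, see~\cite{Fo,St}.

\subsection{Organization of the paper}
Section~\ref{sec:general} contains the reduction to connected coverings and the lower bounds. Section~\ref{sec:products} introduces the two building blocks, and Section~\ref{sec:cube} proves Theorem~\ref{thm:main}. Section~\ref{sec:other}, which is not needed for that proof, treats the other exact values for graphs found in~\cite{KMR}.

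\section{General bounds}\label{sec:general}

The reduction to coverings is already short in~\cite{KMR}. For completeness we give that argument in condensed form.

\begin{theorem}[\cite{KMR}]\label{thm:reduction}
Let $\Mm$ be a connected matroid on $E$, $|E|\ge2$, with a single reorientation class. Let $\M$ be any orientation of $\Mm$ and $\Ss$ a set of circuits. The signed circuits of $\M$ supported on members of $\Ss$ determine $\M$ if and only if $\Ss$ is a connected covering. Hence $\widetilde s(\Mm)=s(\Mm)=\ccc(\Mm)$, and one covering attains all three.
\end{theorem}

\begin{proof}
Say that $X\subseteq E$ \emph{splits} a circuit $C$ if $\emptyset\ne C\cap X\ne C$. Reversing signs on $X$ changes the pair of signed circuits on $C$ exactly when $X$ splits $C$. As $\Mm$ is connected, the orientations other than $\M$ are therefore those obtained from the sets $X\ne\emptyset,E$. So $\M$ is determined if and only if every such $X$ splits a member of $\Ss$. This says that the hypergraph $(E,\Ss)$ is connected, that is, that $\Ss$ is a connected covering.
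\end{proof}

Bland and Las Vergnas~\cite{BL} proved that a regular matroid has exactly one reorientation class. Theorem~\ref{thm:reduction} thus applies to the graphic and cographic matroids of $2$-connected graphs. This is the only result we quote, and it plays no part in the computation of $\cc$ and $\ccc$.

\begin{observation}\label{obs:lower}
If $G$ is $2$-connected and $d$-regular with $d\ge3$, then $\cc(G)\ge d/2$ and $\ccc(G)>d/2$.
\end{observation}

\begin{proof}
A cycle contains at most two of the $d$ edges at any vertex. So a covering has at least $d/2>1$ members, and in case of equality no two of them meet.
\end{proof}

\section{Products with a cycle}\label{sec:products}

Let $C_m$ be the cycle on $\mathbb Z_m$, where $m\ge4$ is even. For $j$ taken modulo $2$, let $P_j$ be its perfect matching formed by the edges $\{y,y+1\}$ with $y\equiv j\pmod 2$. The Cartesian product $G\sq C_m$ has vertex set $V(G)\times\mathbb Z_m$. It consists of a cycle $\{x\}\times C_m$ for each vertex $x$ of $G$, called \emph{column} $x$, and of the $m$ \emph{copies} $(x,y)(x',y)$ of each edge $xx'$ of $G$.

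Let $W$ be a path in $G$ with ends $u\ne v$. A \emph{zigzag over $W$} consists of the $m$ copies of $W$, one of the matchings $P_0,P_1$ in column $u$, and the other one in column $v$. There are two zigzags over $W$. Each is a single cycle: it runs along a copy of $W$, climbs one step, runs back along the next copy, and so on. If $W$ is a Hamiltonian path, both are Hamiltonian cycles.

The second building block lives in the torus $C_N\sq C_m$, where $m$ divides $N$. Direct the edges from $(x,y)$ \emph{right} to $(x+1,y)$ and \emph{up} to $(x,y+1)$. Let $A$ consist of the edges going right from the vertices with $x+y\equiv-1\pmod m$ and the edges going up from all other vertices. Let $B$ consist of the remaining edges. We call $A$ and $B$ the \emph{staircases}.

The only edge of $B$ in column $x$ is
$$b_x:\ (x,-x-1)\to(x,-x).$$
The staircase $A$ enters this column at the head of $b_x$, climbs through the whole column, and leaves at the tail of $b_x$. Since $b_x$ belongs to $P_{x+1}$,
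\begin{equation}\label{eq:column}
\text{in column $x$, the matching $P_x$ lies in $A$, and $P_{x+1}$ has edges in both $A$ and $B$.}
\end{equation}

\begin{lemma}\label{lem:torus}
If $N\ge m\ge4$ are powers of two, then $A$ and $B$ are directed Hamiltonian cycles of $C_N\sq C_m$.
\end{lemma}

\begin{proof}
Each of $A$ and $B$ has one edge leaving every vertex. Every step increases $x+y$ by one modulo $m$, so a walk can close only after a multiple of $m$ steps. Any $m$ consecutive steps add $(1,m-1)$ in $A$ and $(m-1,1)$ in $B$. Both elements have odd first coordinate, hence order $N$ in $\mathbb Z_N\times\mathbb Z_m$. So from every vertex the first return takes exactly $Nm$ steps.
\end{proof}

\section{The hypercube}\label{sec:cube}

\subsection{Connected coverings}
A \emph{chain} of length $k\ge2$ in a graph $G$ is a sequence $H_1,\dots,H_k$ of Hamiltonian cycles, not necessarily distinct, which cover all edges and in which each cycle after the first meets an earlier one. The members of a chain form a connected covering. The next proposition is the heart of the proof.

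\begin{proposition}\label{prop:step}
Let $G$ have $N\ge4$ vertices, where $N$ is a power of two. If $G$ has a chain of length $k$, then $G\sq C_4$ has a chain of length $k+1$.
\end{proposition}

\begin{proof}
Let $H_1,\dots,H_k$ be a chain, and let $A,B$ be the staircases of $H_1\sq C_4$. For $i\ge2$ choose an edge $e_i$ of $H_i$ that lies in an earlier cycle. By~\eqref{eq:column}, applied to an end of $e_i$, one of the two zigzags over the Hamiltonian path $H_i-e_i$ meets both $A$ and $B$. Call it $Z_i$. In the sequence of Hamiltonian cycles
$$A,\ Z_2,\ \dots,\ Z_k,\ B$$
each member after the first meets an earlier one.

All columns are covered by $A\cup B$. For an edge $e$ of $G$, let $H_i$ be the first cycle containing $e$. If $i=1$, the copies of $e$ lie in $A\cup B$. Otherwise $e\ne e_i$, so they lie in $Z_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, apart from $\cc(Q_n)$ for even $n$]
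The graph $Q_2$ has the chain $Q_2,Q_2$. In $Q_3=K_2\sq C_4$ the two zigzags over $K_2$ form a chain. By Proposition~\ref{prop:step}, every $Q_n$ with $n\ge2$ has a chain of length $\lceil\frac{n+1}2\rceil$. This is the least integer greater than $n/2$. For $n\ge3$, Observation~\ref{obs:lower} shows that it equals $\ccc(Q_n)$, and also $\cc(Q_n)$ if $n$ is odd. Theorem~\ref{thm:reduction} gives the values of $\widetilde s$ and $s$.
\end{proof}

\subsection{Ordinary coverings in even dimension}
It remains to partition the edges of $Q_{2k}$ into Hamiltonian cycles. For this we use the other zigzag, the one that avoids $B$.

\begin{lemma}[special case of~\cite{AS}]\label{lem:three}
Let $N\ge m\ge4$ be powers of two. If a simple bipartite graph $G$ on $N$ vertices is the edge-disjoint union of Hamiltonian cycles $H$ and $K$, then the edges of $G\sq C_m$ can be partitioned into three Hamiltonian cycles.
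\end{lemma}

\begin{proof}
Label the vertices by $\mathbb Z_N$ along $H$, and let $e=\{0,v\}$ be an edge of $K$. Then $v$ is odd and $3\le v\le N-3$. Let $A,B$ be the staircases of $H\sq C_m$. Let $Z$ be the zigzag over $K-e$ with $P_0$ in column $0$ and $P_1$ in column $v$. By~\eqref{eq:column} these two matchings lie in $A$. Let $A'$ arise from $A$ by removing them and adding the $m$ copies of $e$. Then $A',B,Z$ partition the edges, and $B$ and $Z$ are Hamiltonian cycles.

Consider the zigzag over the single edge $e$ with $P_1$ in column $0$ and $P_0$ in column $v$. It can be traversed so that all its column edges go up. On the vertices of these two columns, $A'$ is this zigzag minus $b_0$ and $b_v$. So $A'$ leads from the entrance of $A$ into column $0$ to its exit from column $v$, and from the entrance into column $v$ to the exit from column $0$. Hence $A'$ consists of exactly two disjoint cycles, which together visit all vertices. One passes through the columns $1,\dots,v-1$, and the other through the columns $v+1,\dots,N-1$.

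Let $g_x$ be the edge $(x,1)(x,2)$. None of $0,1,2$ is congruent to $-1$ modulo $m$. Therefore $g_{-1},g_0,g_1$ lie in $A$, and the four edges going right from the ends of $g_{-1}$ and $g_0$ lie in $B$. As $g_0$ belongs to $P_1$, the edges $g_{-1},g_0,g_1$ also lie in $A'$. Since $g_{-1}$ and $g_1$ are on different cycles of $A'$, so are $g_x$ and $g_{x+1}$ for some $x\in\{-1,0\}$.

In the square with sides $g_x$ and $g_{x+1}$, move these two sides to $B$ and the other two sides to $A'$. This joins the two cycles of $A'$ into one. The cycle $B$ loses two edges that it traversed in the same direction, so it remains a single cycle, with the part between them reversed.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
We partition $Q_{2k}$ into Hamiltonian cycles by induction on $k$, starting from $Q_2=C_4$. For $k\ge2$ write $Q_{2k}=Q_{2p}\sq Q_{2q}$ with $p=\lceil k/2\rceil$ and $q=\lfloor k/2\rfloor$. Partition the factors into Hamiltonian cycles $H_1,\dots,H_p$ and $F_1,\dots,F_q$. The spanning subgraphs
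$$H_1\sq F_1,\quad\dots,\quad H_{q-1}\sq F_{q-1},\quad (H_q\cup H_p)\sq F_q$$
partition the edges of $Q_{2k}$. Each of them splits into Hamiltonian cycles by Lemma~\ref{lem:torus} or Lemma~\ref{lem:three}, with $N=4^p$ and $m=4^q$. There are $k$ cycles in all, so Observation~\ref{obs:lower} gives $\cc(Q_{2k})=k$.
\end{proof}

\section{Bond coverings and the complete graph}\label{sec:other}

We write {\boldmath$\bc(G)$} and {\boldmath$\cbc(G)$} for the parameters $\cc$ and $\ccc$ of the cographic matroid of $G$. Its circuits are the \emph{bonds}, that is, the minimal nonempty cuts. In a connected graph, a nonempty cut is a bond exactly when both sides induce connected subgraphs. The first proof below puts the recursive construction of~\cite{KMR} in closed form.

\begin{theorem}[{\cite[Theorem 6.2]{KMR}}]
If $n\ge2$, then $\bc(Q_n)=2$ and $\cbc(Q_n)=3$.
\end{theorem}

\begin{proof}
On $Q_n=Q_{n-2}\sq C_4$ put $\varphi(x,y)=|x|+y\in\mathbb Z_4$, where $|x|$ is the number of ones in $x$. The set $U_j=\varphi^{-1}\{j,j+1\}$ contains two consecutive vertices of each column, and the pairs in adjacent columns have one value of $y$ in common. So every $U_j$ induces a connected subgraph, and the cuts $(U_0,U_2)$ and $(U_1,U_3)$ are bonds. They partition the edge set $E$, because $\varphi$ changes by $\pm1$ along each edge. The edges at a vertex form a third bond meeting both.

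The set $E$ is a cut, since $Q_n$ is bipartite, but it is not a bond. If two distinct bonds $D,D'$ cover $E$, then $D\cap D'=E\mathbin{\triangle}D\mathbin{\triangle}D'$ is a cut properly contained in $D$, hence empty. This gives both lower bounds.
\end{proof}

For complete graphs we use Walecki's cycles (see~\cite{Al}), as~\cite{KMR} does, but need no distinction modulo $4$.

\begin{theorem}[{\cite[Theorem 6.3]{KMR}}]
If $n\ge4$, then $\cc(K_n)=\lfloor n/2\rfloor$ and $\ccc(K_n)=\lceil n/2\rceil$.
\end{theorem}

\begin{proof}
The lower bounds are Observation~\ref{obs:lower}. Let $h=\lceil n/2\rceil-1$. Take as vertices $\mathbb Z_{2h}$, a vertex $a$ and, if $n$ is even, a vertex $b$. For $0\le i<h$, the edges $xy$ with $x+y\in\{2i,2i+1\}$ form the path $i,i+1,i-1,i+2,\dots,i+h$. Close it through $a$ to a cycle $H_i$. For odd $n$ these $h$ cycles cover $K_n$. Each $H_i$ contains exactly one of the $h$ \emph{diameters} $\{x,x+h\}$, and for even $n$ we subdivide this edge by $b$. Then only $ab$ and the diameters are uncovered.

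Add the cycle that runs $0,h,h+1,1,2,h+2,\dots$ through all diameters in turn, goes on to $a$, then to $b$ if present, and returns to $0$. It leaves the diameter $\{i,i+h\}$ by an edge of $H_i$: an edge with sum $2i+1$ if $i<h-1$, and an edge to $a$ if $i=h-1$. So the $h+1$ cycles form a connected covering.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.4]{KMR}}]
If $n\ge2$, then $\bc(K_n)=\cbc(K_n)=\lceil\log_2n\rceil$.
\end{theorem}

\begin{proof}
Every nonempty cut of $K_n$ is a bond. It is also a connected spanning subgraph, so it meets every other bond, and all coverings are connected. The count is the classical one: $k$ cuts label the vertices by words in $\{0,1\}^k$, and they cover all edges exactly when the labels are distinct.
\end{proof}

\end{document}
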